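\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\smnoind}{{\smallskip\noindent}}
\newcommand{\pt}{\otimes^{\gamma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Factorization in Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We show that a locally compact group $G$ is amenable if and only if multiplication maps the Banach space projective tensor square of the Fourier algebra $A(G)$ onto $A(G)$.
In particular, $A(G)$ is a self-induced Banach algebra exactly when $G$ is amenable.
The same holds for the Fig\`a-Talamanca--Herz algebras $A_p(G)$, $1<p<\infty$.
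This extends Losert's theorem on weak factorization from finite sums to absolutely convergent series.
The main step is to construct, on every non-amenable locally compact group, a positive convolution operator which is of weak type $(2,2)$ but not of strong type $(2,2)$.
\end{abstract}
\noindent{\small 2020 Mathematics Subject Classification: Primary 43A07, 43A30; Secondary 43A15, 46H25}
\par\bigskip

\section*{0\hspace{0.25in}Introduction}

The Fourier algebra $A(G)$ of a locally compact group $G$ was introduced by Eymard \cite{Ey}.
Leptin \cite{Lep} showed that it has a bounded approximate identity if and only if $G$ is amenable, and Herz \cite{He2} extended this to the algebras $A_p(G)$.
By Cohen's theorem \cite{Co}, every element of the Fourier algebra of an amenable group is therefore a product of two others.
Losert \cite{Los} proved a strong converse: if every element of $A(G)$ is a \emph{finite} sum of products, then $G$ is amenable (see also \cite{FGL}).

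\bigskip

In the homology and the Morita theory of Banach algebras, the relevant condition is a weaker one.
One asks that every element be of the form $\sum_j v_jw_j$ with $\sum_j\|v_j\|\|w_j\|<\infty$.
This is called \emph{projective factorization} (see \cite{DFP}), and it holds in every \emph{self-induced} Banach algebra in the sense of Gr{\o}nb{\ae}k \cite{Gr}.
In general it is far from giving a bounded approximate identity, as $\ell^1$ with the pointwise product shows.
Moreover, Daws \cite{Da} proved that $A(G)$ is self-induced for \emph{every} $G$ if the operator space projective tensor product is used.
With the Banach space tensor product this is false for non-abelian free groups (see Example \ref{free}).
The question arising from \cite{Da} is whether the Banach space property characterises amenability.

\bigskip

We will show that it does, for all locally compact groups and for all the algebras $A_p(G)$ (Theorem \ref{main}).
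In fact, if $G$ is not amenable, then a typical element of $A_p(G)$ is not even dominated pointwise by a series $\sum_j |v_j|^r$ with $r>1$ and $\sum_j\|v_j\|^r<\infty$ (Theorem \ref{meagre}).
To the best of our knowledge, the characterisation is new already for discrete groups and $p=2$.
The proof does not use Losert's theorem.

\bigskip

Our argument passes through another question on amenability.
On an amenable group, convolution operators of weak type $(2,2)$ are of strong type $(2,2)$ (see \cite{Cow}), whereas Szwarc \cite{Sz} showed that this fails on non-abelian free groups.
In Section 3, we prove that it fails on every non-amenable locally compact group, even for positive kernels.
The results on factorization are deduced from this in Section 4.

\bigskip

The difficulty is that a non-amenable group need not have free subgroups, so there is no supply of convolution operators whose norms can be computed.
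Section 2 provides a substitute.
For a generic positive convolution operator, all vectors near the top of the spectrum have almost the same matrix coefficient.
Non-amenability makes this one coefficient small at suitable points.
It follows that a high power of the operator sends \emph{every} positive function to a function with many almost disjoint translates, and that the translations can be chosen independently of the function.
\par\bigskip

\section{Preliminaries and notation}

We first recall the relevant notions for Banach algebras.
The Banach space projective tensor product is denoted by $\pt$.
If $Y$ is a right and $Z$ is a left Banach module over $A$, then $Y\pt_A Z$ is the quotient of $Y\pt Z$ by the closed span of the elements $ya\otimes z-y\otimes az$.

\begin{defn}\label{fact}
Let $A$ be a commutative Banach algebra.

\smnoind
(a) $A$ has \emph{projective factorization} if the multiplication map $A\pt A\to A$ is surjective.

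\smnoind
(b) $A$ is \emph{self-induced} if the induced map $A\pt_A A\to A$ is bijective.

\smnoind
(c) $A$ is \emph{flat over itself} if the functor $-\pt_A A$ preserves the exactness of those short exact sequences of right Banach $A$-modules which split as sequences of Banach spaces.

\smnoind
(d) A bounded module map $T:A\to A^*$ is \emph{inner} if there is $x\in A^*$ such that $\la T(v),w\ra=\la x,vw\ra$ for all $v,w\in A$.
\end{defn}

The following implications are standard.

\begin{prop}\label{chain}
Let $A$ be a commutative Banach algebra in which the products span a dense subspace.
Then each of the following statements implies the next one.

\smnoind
(1) $A$ has a bounded approximate identity;

\smnoind
(2) $A$ is flat over itself;

\smnoind
(3) $A$ is self-induced;

\smnoind
(4) every bounded module map from $A$ to $A^*$ is inner;

\smnoind
(5) $A$ has projective factorization.
\end{prop}
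\noindent{\bf Proof:}
The first implication can be found in \cite[Section VII.1]{Hel}.
Suppose that (2) holds, and let $A_+$ be the unitization of $A$.
Tensoring $0\to A\to A_+\to{\mathbb C}\to 0$ with $A$ gives an exact sequence
$$0\to A\pt_A A\to A\to A/\overline{\rm span}\,(AA)\to 0.$$
The last space is zero, and (3) follows.
The dual of $A\pt_A A$ is the space of bounded module maps from $A$ to $A^*$, and the adjoint of the multiplication map sends $x\in A^*$ to the inner map defined by $x$.
Hence (3) implies (4).
Finally, this adjoint is injective by the density assumption.
If (4) holds, it has closed range and so is bounded below.
This gives (5).
\eop

Throughout, $G$ is a locally compact group with a left Haar measure $m$, $1<p<\infty$, and $p'$ is the conjugate exponent.
We do not assume that $G$ is unimodular or $\sigma$-compact.
The group $G$ is \emph{amenable} if there is a mean on $L^\infty(G)$ which is invariant under left translations.
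We write $(\lambda_p(g)\xi)(t)=\xi(g^{-1}t)$ for $\xi\in L^p(G)$, and $\lambda_p(\mu)=\sum_g\mu(g)\lambda_p(g)$ for a finitely supported function $\mu$ on $G$.

\medskip

The space $A_p(G)$ consists of the functions
$$u(g)=\sum_j\la\lambda_p(g)\xi_j,\eta_j\ra\qquad{\rm with}\qquad \sum_j\|\xi_j\|_p\|\eta_j\|_{p'}<\infty,$$
and $\|u\|$ is the infimum of the last sum over all such expressions.
We have $A_2(G)=A(G)$.
Some authors interchange $p$ and $p'$ here, which makes no difference to our results.

\begin{rem}\label{herz}
(a) By \cite{He1} and \cite{He2}, $A_p(G)$ is a regular Banach algebra under the pointwise product, and its compactly supported elements are dense.
In particular, the products span a dense subspace.
If $G$ is amenable, then $A_p(G)$ has a bounded approximate identity.

\smnoind
(b) It is immediate from the definition that, for a finitely supported $\mu$, the functional $u\mapsto\sum_g\mu(g)u(g)$ on $A_p(G)$ has norm $\|\lambda_p(\mu)\|$.
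\end{rem}

\begin{eg}\label{free}
Let $G$ be a discrete group with a non-abelian free subgroup, and let $S$ be a free set of $n$ elements of $G$.
By Leinert's inequality \cite{Lei}, there is an absolute constant $K$ such that $\sum_{g\in S}|v(g)|^2\leq K\|v\|^2$ for all $v\in A(G)$.
Hence $|\sum_{g\in S}v(g)w(g)|\leq K\|v\|\|w\|$, while $\|\lambda_2(1_S)\|\geq\sqrt n$.
By the open mapping theorem, $A(G)$ does not have projective factorization.
\end{eg}

The constructions in the next two sections only need a group action.
Let $\Gamma$ be a countable group acting by measure preserving bijections on a measure space $(X,m)$ with $L^2(X)\neq(0)$.
Put $(\pi(g)\xi)(x)=\xi(g^{-1}x)$ for $\xi\in L^2(X)$, and $\pi(f)=\sum_g f(g)\pi(g)$ for $f\in\ell^1(\Gamma)$.
If $f\geq 0$, then $|\pi(f)\xi|\leq\pi(f)|\xi|$.
Thus the norm of $\pi(f)$ can be computed on non-negative functions.

\begin{defn}\label{gap}
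(a) The action has a \emph{spectral gap} if there is a finitely supported probability measure $\nu$ on $\Gamma$ with $\|\pi(\nu)\|<1$.

\smnoind
(b) For a non-negative $f\in\ell^1(\Gamma)$, we set
$$w(f)=\sup_{E,\ \|\xi\|_2\leq 1}\ m(E)^{-1/2}\int_E|\pi(f)\xi|\,dm
\qquad{\rm and}\qquad
d(f)=\sup_E\ \sum_g f(g)\frac{m(gE\cap E)}{m(E)},$$
where $E$ runs over the sets of finite positive measure.
\end{defn}

The number $w(f)$ is the weak type $(2,2)$ norm of $\pi(f)$, for one of the usual norms on $L^{2,\infty}(X)$.
Taking $\xi=m(E)^{-1/2}1_E$, and writing $\check f(g)=f(g^{-1})$, we see that
\begin{equation}\label{dw}
d(\check f)=d(f)\leq w(f)\leq\|\pi(f)\|.
\end{equation}
For finitely supported functions on $G$, the numbers $w$ and $d$ always refer to the action on $(G,m)$ by left translations.

\medskip

The next lemma is the easy half of the criterion of Kesten and Day.

\begin{lem}\label{kesten}
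If $G$ is not amenable, then it has a finitely generated subgroup $\Gamma$ (not necessarily closed) whose action on $(G,m)$ by left translations has a spectral gap.
\end{lem}
\noindent{\bf Proof:}
Suppose not.
Let $F\subseteq G$ be finite, symmetric and non-empty, and let $\nu$ be the uniform probability measure on $F$.
The operator $\lambda_2(\nu)$ is self-adjoint, preserves positivity and has norm one.
So there are unit vectors $\xi\geq 0$ with $\la\lambda_2(\nu)\xi,\xi\ra$ arbitrarily close to $1$.
Then $\|\lambda_2(g)\xi-\xi\|_2$ is arbitrarily small for all $g\in F$, and
$$\|(\lambda_2(g)\xi)^2-\xi^2\|_1\leq 2\|\lambda_2(g)\xi-\xi\|_2.$$
Letting $F$ increase, we obtain a net of probability densities $\xi^2$ whose weak-* cluster points are left invariant means on $L^\infty(G)$.
\eop
\bigskip

\section{Generic convolution operators}

In this section, we fix an action of $\Gamma$ on $(X,m)$ with a spectral gap.
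We start by choosing an operator whose almost maximising vectors all look alike.
The underlying principle is classical: a convex function is differentiable at a generic point (Mazur \cite{Ma}), and there it has only one supporting functional.
Since the positive cone of $\ell^1(\Gamma)$ has no interior, we give the argument in full.

\begin{prop}\label{generic}
There exist a non-negative $f_0\in\ell^1(\Gamma)$ and a function $\varphi:\Gamma\to[0,1]$ with the following properties.

\smnoind
(1) The operator $P=\pi(f_0)$ is positive semi-definite and $\|P\|=1$.

\smnoind
(2) If $(\xi_k)$ is a sequence of real unit vectors in $L^2(X)$ with $\la P\xi_k,\xi_k\ra\to 1$, then $\la\pi(g)\xi_k,\xi_k\ra\to\varphi(g)$ for every $g\in\Gamma$.
\end{prop}
\noindent{\bf Proof:}
For a real $a\in\ell^1(\Gamma)$ with $a=\check a$, put
$$q(a)=\sup\{\la\pi(a)\xi,\xi\ra:\ \xi\ {\rm real},\ \|\xi\|_2=1\}.$$
The function $q$ is convex and $1$-Lipschitz.
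List the elements of $\Gamma$ as $g_1,g_2,\dots$ and let $b_n=\delta_{g_n}+\delta_{g_n^{-1}}$.
Give $\Omega=[1,2]^{\mathbb N}$ the product topology and the product of the Lebesgue measures, and put
$$a_t=\sum_n 2^{-n}t_nb_n\qquad(t\in\Omega).$$
Let $D_n^+(t)$ and $D_n^-(t)$ be the one-sided derivatives at $s=0$ of the convex function $s\mapsto q(a_t+sb_n)$.
They are pointwise limits of sequences of continuous functions of $t$, and hence are Borel.
A convex function of one variable is differentiable outside a countable set.
So, when the other coordinates of $t$ are fixed, $D_n^+(t)\neq D_n^-(t)$ for at most countably many values of $t_n$.
By Fubini's theorem, $\{t:D_n^+(t)\neq D_n^-(t)\}$ is a null set.

Choose $t$ outside all of these null sets and put $a=a_t$.
We can then define
$$\varphi(g)=\frac12\,\frac{d}{ds}\Big|_{s=0}\,q\big(a+s(\delta_g+\delta_{g^{-1}})\big)\qquad(g\in\Gamma).$$
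As $a\geq 0$, we have $|\la\pi(a)\xi,\xi\ra|\leq\la\pi(a)|\xi|,|\xi|\ra$.
Therefore $\|\pi(a)\|=q(a)\geq a(e)>0$, and
$$f_0=\frac12\Big(\delta_e+\frac{a}{q(a)}\Big)$$
satisfies (1).

Let $(\xi_k)$ be as in (2), so that $\la\pi(a)\xi_k,\xi_k\ra\to q(a)$.
For all real $s$,
$$q\big(a+s(\delta_g+\delta_{g^{-1}})\big)\ \geq\ \la\pi(a)\xi_k,\xi_k\ra+2s\la\pi(g)\xi_k,\xi_k\ra.$$
If $L$ is a limit point of the bounded sequence $\la\pi(g)\xi_k,\xi_k\ra$, the left hand side is thus at least $q(a)+2sL$ for all $s$.
This forces $L=\varphi(g)$ and proves (2).
Finally, there is a sequence as in (2) consisting of non-negative functions, so $0\leq\varphi\leq 1$.
\eop

Note that $\varphi(g^{-1})=\varphi(g)$.
The spectral gap is used only in the following lemma.

\begin{lem}\label{small}
For every $n\in{\mathbb N}$ and $\varepsilon>0$, there are $s_1,\dots,s_n\in\Gamma$ such that $\varphi(s_i^{-1}s_j)<\varepsilon$ whenever $i\neq j$.
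\end{lem}
\noindent{\bf Proof:}
Let $\nu$ be as in Definition \ref{gap}(a), and let $(\xi_k)$ be as in Proposition \ref{generic}(2).
For $s\in\Gamma$ and $N\in{\mathbb N}$,
$$\sum_g\nu^{*N}(g)\varphi(s^{-1}g)=\lim_k\,\la\pi(\nu)^N\xi_k,\pi(s)\xi_k\ra\leq\|\pi(\nu)\|^N.$$
Take $s_1=e$, and suppose that $s_1,\dots,s_l$ have been chosen.
If $l\|\pi(\nu)\|^N<\varepsilon$, then the average of $g\mapsto\sum_{i\leq l}\varphi(s_i^{-1}g)$ with respect to $\nu^{*N}$ is less than $\varepsilon$.
Let $s_{l+1}$ be a point at which this sum is less than $\varepsilon$.
Since $\varphi$ is non-negative and symmetric, the induction goes through.
\eop

We now pass to a power of $P$.
This step is modelled on the excision of pure states of $C^*$-algebras \cite{AAP}.

\begin{prop}\label{disjoint}
For every $n\in{\mathbb N}$ and $\varepsilon>0$, there exist $s_1,\dots,s_n\in\Gamma$ and a non-negative $f\in\ell^1(\Gamma)$ such that $\|\pi(f)\|=1$ and
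\begin{equation}\label{overlap}
\la\pi(s_i)\pi(f)\xi,\ \pi(s_j)\pi(f)\xi\ra\leq\varepsilon
\end{equation}
for all $i\neq j$ and all non-negative $\xi$ in the unit ball of $L^2(X)$.
\end{prop}
\noindent{\bf Proof:}
Take $s_1,\dots,s_n$ from Lemma \ref{small}.
We claim that $f=f_0^{*k}$ works for some $k$.
Certainly $\|\pi(f_0^{*k})\|=\|P^k\|=1$.
Suppose that (\ref{overlap}) fails for every $k$.
Then there is one pair $i\neq j$ such that, for infinitely many $k$, we can find $\xi_k\geq 0$ in the unit ball for which $\zeta_k=P^k\xi_k$ satisfies
$$\la\pi(s_i^{-1}s_j)\zeta_k,\zeta_k\ra>\varepsilon.$$
In particular, $\varepsilon<\|\zeta_k\|_2^2\leq 1$.
The spectrum of $P$ lies in $[0,1]$, so
$$\|(1-P)\zeta_k\|_2\leq\sup_{0\leq x\leq 1}(1-x)x^k\leq 1/k.$$
Hence the unit vectors $\eta_k=\zeta_k/\|\zeta_k\|_2$ satisfy $\la P\eta_k,\eta_k\ra\to 1$.
By Proposition \ref{generic},
$$\varepsilon\leq\lim_k\,\la\pi(s_i^{-1}s_j)\eta_k,\eta_k\ra=\varphi(s_i^{-1}s_j)<\varepsilon,$$
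which is absurd.
\eop
\bigskip

\section{Weak type and strong type}

The sequence $(i^{-1/2})$ belongs to weak $\ell^2$ but not to $\ell^2$.
Proposition \ref{disjoint} allows us to transplant this fact to any action with a spectral gap.

\begin{thm}\label{weak}
Suppose that the action of $\Gamma$ on $(X,m)$ has a spectral gap.
Then for every $C>0$, there is a finitely supported non-negative function $\mu$ on $\Gamma$ such that
$$w(\mu)\leq 3\qquad{\rm and}\qquad\|\pi(\mu)\|>C.$$
\end{thm}
\noindent{\bf Proof:}
Choose $n$ with $\sum_{i=1}^n i^{-1}>C^2$.
Take $f$ and $s_1,\dots,s_n$ from Proposition \ref{disjoint} with $\varepsilon=n^{-4}$, and put
$$\mu=\sum_{i=1}^n i^{-1/2}\,\delta_{s_i}*f.$$
Let $\xi\geq 0$ with $\|\xi\|_2\leq 1$.
Write $\zeta=\pi(f)\xi$ and $y_i=i^{-1/2}\pi(s_i)\zeta$, so that $\pi(\mu)\xi=\sum_i y_i$.
All the $y_i$ are non-negative, and therefore
$$\|\pi(\mu)\xi\|_2^2\geq\sum_i\|y_i\|_2^2=\|\zeta\|_2^2\sum_{i=1}^n i^{-1}.$$
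The supremum of $\|\zeta\|_2$ over all such $\xi$ is $1$.
Thus $\|\pi(\mu)\|>C$.

To estimate $w(\mu)$, we write $\pi(\mu)\xi=Z+R$ with $Z=\max_i y_i$.
Since the action preserves $m$, we have, for $t>0$,
$$m\{Z>t\}\leq\sum_{i=1}^n m\{\zeta^2>it^2\}\leq t^{-2}\int\zeta^2\,dm\leq t^{-2}.$$
Hence, for any set $E$ of finite positive measure,
$$\int_E Z\,dm\leq\int_0^\infty\min(m(E),t^{-2})\,dt=2m(E)^{1/2}.$$
At a point where the maximum is attained by $y_l$, we have
$$0\leq R=\sum_{i\neq l}\min(y_i,y_l)\leq\sum_{i<j}(y_iy_j)^{1/2}.$$
By (\ref{overlap}), $\|(y_iy_j)^{1/2}\|_2\leq n^{-2}$ for $i\neq j$.
So $\|R\|_2\leq 1$ and $\int_E R\,dm\leq m(E)^{1/2}$.
As $|\pi(\mu)\eta|\leq\pi(\mu)|\eta|$ for all $\eta\in L^2(X)$, we conclude that $w(\mu)\leq 3$.

Finally, we replace $\mu$ by its restriction to a large finite set.
This does not increase $w(\mu)$, and it changes $\|\pi(\mu)\|$ by an arbitrarily small amount.
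\eop

Let $F:G\to[0,\infty]$ be lower semicontinuous.
We say that $F$ is of \emph{weak type $(2,2)$} if there is a constant $K$ such that
$$\int_E F*|\xi|\,dm\leq K\,m(E)^{1/2}\|\xi\|_2$$
for all $\xi\in L^2(G)$ and all sets $E$ of finite measure.
Such an $F$ is locally integrable: if $B$ is compact and $U$ is a compact neighbourhood of $e$, then $m(U)\int_BF\,dm\leq\int_{BU}F*1_U\,dm$.
We say that $F$ is of \emph{strong type $(2,2)$} if $\xi\mapsto F*\xi$ is a bounded operator on $L^2(G)$.

\begin{cor}\label{weakcor}
A locally compact group $G$ is amenable if and only if every non-negative lower semicontinuous function on $G$ of weak type $(2,2)$ is of strong type $(2,2)$.
\end{cor}
\noindent{\bf Proof:}
Let $G$ be amenable and let $F$ be of weak type $(2,2)$ with constant $K$.
Given a compact set $B$, F{\o}lner's condition (see \cite{Pa}) provides a set $E$ of finite positive measure with $m(gE\cap E)\geq m(E)/2$ for all $g\in B$.
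Taking $\xi=1_E$ gives $\int_BF\,dm\leq 2K$.
Hence $F$ is integrable, and so is of strong type.

Now suppose that $G$ is not amenable.
By Lemma \ref{kesten} and Theorem \ref{weak}, there are finitely supported $\mu_n\geq 0$ with $w(\mu_n)\leq 3$ and $\|\lambda_2(\mu_n)\|>4^n$.
We regard them as measures on $G$.
Using an approximate identity, choose probability densities $h_n\in C_c(G)$ such that left convolution by $F_n=\mu_n*h_n$ still has norm greater than $4^n$ on $L^2(G)$.
Convolution by $h_n$ is a contraction, so $F_n$ is of weak type with constant $3$.
By monotone convergence, the same is true of the lower semicontinuous function $F=\sum_{n\geq 1}2^{-n}F_n$.
Since $F\geq 2^{-n}F_n\geq 0$ for every $n$, it is not of strong type.
\eop

\begin{rem}\label{cheeger}
For a symmetric probability measure $\mu$ on a discrete group, $1-d(\mu)$ is the Cheeger constant of the weighted Cayley graph, and $\|\lambda_2(\mu)\|$ is its spectral radius.
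Applying (\ref{dw}) to $\mu+\check\mu$, with $\mu$ as in Theorem \ref{weak}, we see that the inequality $d(\mu)\leq\|\lambda_2(\mu)\|$ can be reversed up to a constant only in amenable groups.
See \cite{GGMT} for other asymptotic comparisons of these two quantities.
\end{rem}
\bigskip

\section{Factorization and amenability}

We return to the algebras $A_p(G)$.
Let ${\cal B}_p$ be the closure of the unit ball of $A_p(G)$ in the topology of pointwise convergence, and put $s=\max(p,p')\geq 2$.
All functions in ${\cal B}_p$ are bounded by $1$.
The next lemma says that their $s$-th powers are controlled by $d$, which may be much smaller than the operator norm.
Its proof combines the usual comparison of the Hellinger and total variation distances with the decomposition of a function into level sets.

\begin{lem}\label{power}
Let $\mu\geq 0$ be a finitely supported function on $G$ and let $v\in{\cal B}_p$.
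Then
$$\sum_g\mu(g)|v(g)|\leq\|\lambda_p(\mu)\|\qquad{\rm and}\qquad\sum_g\mu(g)|v(g)|^s\leq 2^s\,d(\mu).$$
\end{lem}
\noindent{\bf Proof:}
The left hand sides are convex functions of $v$ which are continuous for pointwise convergence.
So we may assume that $v(g)=\la\lambda_p(g)\xi,\eta\ra$ with $\|\xi\|_p=\|\eta\|_{p'}=1$.
Then $|v(g)|\leq\la\lambda_p(g)|\xi|,|\eta|\ra$, which gives the first inequality.

Put $\alpha=|\xi|^p$ and $\beta=|\eta|^{p'}$, and write $\alpha_g(t)=\alpha(g^{-1}t)$.
These are probability densities.
For $x,y\geq 0$, we have $x^{1/p}y^{1/p'}\leq\min(x,y)^{1/s}\max(x,y)^{1-1/s}$, because $1/s$ is the smaller of the two exponents.
By H\"older's inequality,
$$|v(g)|\leq\int\alpha_g^{1/p}\beta^{1/p'}\,dm\leq\Big(\int\min(\alpha_g,\beta)\,dm\Big)^{1/s}\,2^{1-1/s}.$$
Let $E_t=\{\alpha+\beta>t\}$ for $t>0$.
The set $\{\min(\alpha_g,\beta)>t\}$ is contained in $gE_t\cap E_t$, and hence
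$$|v(g)|^s\leq 2^{s-1}\int_0^\infty m(gE_t\cap E_t)\,dt.$$
Summing against $\mu$, we obtain
$$\sum_g\mu(g)|v(g)|^s\leq 2^{s-1}d(\mu)\int_0^\infty m(E_t)\,dt=2^s\,d(\mu).$$
\eop

\begin{defn}\label{dominated}
A function $u\in A_p(G)$ is \emph{dominated by powers} if there exist $r>1$, functions $v_j\in{\cal B}_p$ and numbers $c_j\geq 0$ with $\sum_j c_j<\infty$ such that
$$|u(g)|\leq\sum_j c_j|v_j(g)|^r\qquad(g\in G).$$
\end{defn}

\begin{rem}\label{products}
If $u=\sum_j c_jv_jw_j$ with $v_j,w_j\in{\cal B}_p$ and $\sum_j|c_j|<\infty$, then $u$ is dominated by powers, since $2|v_jw_j|\leq|v_j|^2+|w_j|^2$.
This applies to every element in the range of the multiplication map on $A_p(G)\pt A_p(G)$.
\end{rem}

\begin{thm}\label{meagre}
If $G$ is not amenable, then the functions which are dominated by powers form a meagre subset of $A_p(G)$.
\end{thm}
\noindent{\bf Proof:}
By Lemma \ref{kesten} and Theorem \ref{weak}, there are finitely supported $\mu_n\geq 0$ with $w(\mu_n)\leq 3$ and $\|\lambda_2(\mu_n)\|>6\cdot 2^n$.
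Put $\sigma_n=\mu_n+\check\mu_n$.
By (\ref{dw}), $d(\sigma_n)\leq 6$.
The adjoint of $\lambda_p(\sigma_n)$ is $\lambda_{p'}(\sigma_n)$, so these two operators have the same norm.
The Riesz--Thorin theorem and positivity now give
$$\|\lambda_p(\sigma_n)\|\geq\|\lambda_2(\sigma_n)\|\geq\|\lambda_2(\mu_n)\|>6\cdot 2^n.$$
Thus $\nu_n=\sigma_n/\|\lambda_p(\sigma_n)\|$ satisfies
$$\|\lambda_p(\nu_n)\|=1\qquad{\rm and}\qquad d(\nu_n)\leq 2^{-n}.$$
Consider the functionals $L_n(u)=n\sum_g\nu_n(g)u(g)$ on $A_p(G)$.
By Remark \ref{herz}(b), $\|L_n\|=n$.
The Banach--Steinhaus theorem shows that the set of $u$ for which $(L_n(u))$ is bounded is meagre.

It remains to check that this set contains every $u$ as in Definition \ref{dominated}.
As $|v_j|\leq 1$, we may decrease $r$ and assume that $1<r\leq s$.
Write $r=(1-\theta)+\theta s$ with $0<\theta\leq 1$.
By H\"older's inequality and Lemma \ref{power},
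$$\sum_g\nu_n(g)|v_j(g)|^r\leq\Big(\sum_g\nu_n(g)|v_j(g)|\Big)^{1-\theta}\Big(\sum_g\nu_n(g)|v_j(g)|^s\Big)^{\theta}\leq 2^{(s-n)\theta}.$$
Therefore $|L_n(u)|\leq n\,2^{(s-n)\theta}\sum_j c_j$, which tends to zero.
\eop

We can now give the characterisation announced in the introduction.

\begin{thm}\label{main}
Let $G$ be a locally compact group and let $1<p<\infty$.
The following statements are equivalent.

\smnoind
(1) $G$ is amenable;

\smnoind
(2) $A_p(G)$ is flat over itself;

\smnoind
(3) $A_p(G)$ is a self-induced Banach algebra;

\smnoind
(4) every bounded module map from $A_p(G)$ to $A_p(G)^*$ is inner;

\smnoind
(5) $A_p(G)$ has projective factorization;

\smnoind
(6) every element of $A_p(G)$ is dominated by powers.
\end{thm}
\noindent{\bf Proof:}
By Remark \ref{herz}(a) and Proposition \ref{chain}, each of (1)--(4) implies the next statement.
Remark \ref{products} shows that (5) implies (6).
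A Banach space is not meagre in itself, so (6) implies (1) by Theorem \ref{meagre}.
\eop

For $p=2$, the dual of $A(G)$ is the group von Neumann algebra $VN(G)$.
Its comultiplication $\Delta$ is given by $\la\Delta(x),v\otimes w\ra=\la x,vw\ra$.
We write $B_\lambda(G)=C^*_r(G)^*$ for the reduced Fourier--Stieltjes algebra, which contains $A(G)$.

\begin{cor}\label{last}
Each of the following statements is equivalent to the amenability of $G$.

\smnoind
(a) $\Delta$ is bounded below for the injective Banach space tensor norm, i.e.\ there is a constant $K$ such that
$$\|x\|\leq K\sup\{|\la\Delta(x),v\otimes w\ra|:\ \|v\|\leq 1,\ \|w\|\leq 1\}\qquad(x\in VN(G)).$$

\smnoind
(b) $B_\lambda(G)$ has projective factorization.
\end{cor}
\noindent{\bf Proof:}
(a) This says that the adjoint of the multiplication map $A(G)\pt A(G)\to A(G)$ is bounded below.
It is therefore equivalent to Theorem \ref{main}(5) for $p=2$.

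\smnoind
(b) If $G$ is amenable, then $B_\lambda(G)$ is unital.
For the converse, let $v$ lie in the unit ball of $B_\lambda(G)$.
It extends to a contractive functional on the multiplier algebra of $C^*_r(G)$ whose value at $\lambda_2(g)$ is $v(g)$.
Hence $|\sum_g\mu(g)v(g)|\leq\|\lambda_2(\mu)\|$ for all finitely supported $\mu$.
By Remark \ref{herz}(b) and the bipolar theorem, $v\in{\cal B}_2$.
So, if (b) holds, every element of $A(G)$ is dominated by powers by Remark \ref{products}, and Theorem \ref{main} applies.
\eop

\begin{rem}
(a) The map $\Delta$ is always isometric for the von Neumann algebra norm.
Corollary \ref{last}(a) thus shows that, for every non-amenable group, the operator space structure is indispensable in the theorem of Daws quoted in the introduction.

\smnoind
(b) Theorem \ref{weak} uses the fact that the translates $\pi(s_i)\zeta$ all have the same distribution.
We have no replacement for this when $G$ is a locally compact quantum group, and we do not know whether the analogue of Theorem \ref{main} holds in that setting.
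\end{rem}

\end{document}
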